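\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\operatorname{law}}

\title{Exact Laws of Large Numbers and Maximum Consistent\\ Extensions of Monotone Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
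\maketitle

\begin{abstract}
A law-invariant monotone convex function, such as a convex risk measure, is estimated by evaluating it at the empirical distribution. We determine when this estimator converges. For independent data, we reduce the strong and the weak law to the conditions of Kolmogorov and Feller for one explicit random variable, which measures the influence of a single outlier. The criteria are necessary and sufficient for every coherent risk measure and every integrable law. For general convex functions they decide all positive multiples of a position but at most one, and this exception can occur. For stationary ergodic data, we show without exception that consistency is equivalent to a Lebesgue property within some Orlicz class, which is a converse to the known consistency theorems. As an application, we identify the maximum consistent Lebesgue extension in each of the three senses. The three domains differ in general.

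\medskip\noindent
\textbf{Key words:} monotone convex functions, convex risk measures, law of large numbers, Lebesgue property, Orlicz spaces, ergodic theorem.
\end{abstract}

\section{Introduction}

We study how far a monotone convex function of random variables can be computed from data. Let $(\Omega,\mathcal F,\P)$ be an atomless probability space, and let $\varphi:L^1\to(-\infty,\infty]$ be increasing, convex, lower semicontinuous and finite on $L^\infty$. We suppose that $\varphi(X)$ depends only on the law $\mu$ of $X$, and we also write it as $\varphi(\mu)$. Given observations $X_1,X_2,\dots$ with law $\mu$, the \emph{plug-in estimator} of $\varphi(X)$ is
\begin{equation}\label{eq:plugin}
\varphi_n(X):=\varphi(\mu_n),\qquad \mu_n:=\frac1n\sum_{i=1}^n\delta_{X_i}.
\end{equation}

Suppose that $\varphi$ has the \emph{Lebesgue property} on $L^\infty$, that is, it is continuous along dominated a.s.\ convergent sequences. Owari \cite{Owari} proved that there is then a maximum solid space $M^\varphi_u$ on which this property persists. On that space, $\varphi(X)$ can be recovered from any reasonable truncation of $X$. The estimator \eqref{eq:plugin} also replaces $X$ by a bounded variable, but a random one. This leads to the following question.

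\begin{question}\label{ques}
For which $X\in L^1$ does $\varphi_n(X)$ converge to $\varphi(X)$? Among the extensions of $\varphi|_{L^\infty}$ with the Lebesgue property, is there a maximum one for which this convergence holds everywhere?
\end{question}

Two simple cases show what may happen.

\begin{example}
Let the data be independent. If $\varphi=\E$, then $\varphi_n(X)\to\varphi(X)$ a.s.\ on the whole of $M^\varphi_u=L^1$. Next, let
\[
\varphi(X)=\sup_{\P(A)>0}\P(A)^{-1/2}\,\E[X^+\one_A]
\]
be the weak-$L^2$ norm of $X^+$. Then $M^\varphi_u=\{X: y^2\P(|X|>y)\to0\}$, while $\varphi_n(X)\ge n^{-1/2}X_n$. By the Borel--Cantelli lemma, $\limsup_n\varphi_n(X)=\infty$ a.s.\ for every nonnegative $X\in M^\varphi_u\setminus L^2$. So the Lebesgue property does not give the strong law, which is destroyed here by \emph{single} large observations.
\end{example}

Our main result (Theorem~\ref{thm:iid}) says that this is essentially the only way in which the law of large numbers can fail. Put
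\begin{equation}\label{eq:N}
\mu_{x,t}:=t\delta_x+(1-t)\law(X\wedge x),\qquad
N_c(x):=\sup\{r\ge1:\ \varphi(\mu_{x,1/r})>c\},
\end{equation}
with $\sup\emptyset=0$. The law $\mu_{x,1/r}$ represents an otherwise perfect sample of size $r$ whose largest value is $x$. Thus $N_c(x)$ is the sample size up to which one outlier $x$ keeps the estimate above $c$. For positively homogeneous $\varphi$, any $X\in L^1$ and independent data, we prove that
\begin{align}
\varphi_n(X)\to\varphi(X)\text{ a.s.}
&\iff \E[N_c(X)]<\infty\quad \forall c>\varphi(X),\label{eq:strong}\\
\varphi_n(X)\to\varphi(X)\text{ in probability}
&\iff \lim_{r\to\infty} r\,\P(N_c(X)>r)=0\quad \forall c>\varphi(X).\label{eq:weak}
\end{align}
Without homogeneity, the same holds at all positive multiples of $X$ except at most one. No Lebesgue property and no further moment condition is assumed. The result comes from two-sided bounds that are valid at every sample size, with constants independent of $\varphi$ and $X$ (Theorem~\ref{thm:finite}).

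For stationary ergodic data, large observations may cluster, and the answer is different. Theorem~\ref{thm:erg} shows that consistency for all such data holds exactly when $\varphi$ is continuous from above at $X$ within some Orlicz class containing $X$.

As an application, we answer the second part of Question~\ref{ques} (Theorem~\ref{thm:max}). The maximum domain for the weak law is $M^\varphi_u$ itself. For the strong law, it is cut out of $M_u^\varphi$ by a moment condition that depends only on the values of $\varphi$ at two-point laws. For ergodic data, it is obtained by taking the union of the Orlicz hearts on which $\varphi$ is finite.

\subsection{A Motivation from Risk Measurement}

Up to a change of sign, a convex risk measure is a monotone convex function with $\varphi(X+c)=\varphi(X)+c$ for constants $c$, and it is \emph{coherent} if it is also positively homogeneous \cite[Ch.~4]{FS}. Historical estimation and Monte Carlo evaluation of a law-invariant risk measure both use \eqref{eq:plugin}.

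Several spaces have been proposed as the proper domain of such a risk measure. Filipovi\'c and Svindland \cite{FiSv} obtain $L^1$ by asking for lower semicontinuity, and Owari \cite{Owari} obtains $M^\varphi_u$ by asking for the Lebesgue property. Kr\"atschmer, Schied and Z\"ahle \cite{KSZ} work on Orlicz hearts, where they prove consistency. Our results locate the range of validity of the estimator among these spaces. Section~\ref{sec:risk} gives examples, and also characterizes the nonnegative losses for which \emph{all} coherent risk measures obey the strong law.

\section{Preliminaries}

For $X\in L^1$, we write
\begin{gather*}
S_X(y)=\P(X>y),\qquad Q_X(t)=\inf\{y:S_X(y)\le t\},\\
\pi_X(y)=\E[(X-y)^+],\qquad v_t(X)=\frac1t\int_0^tQ_X(s)\,ds,
\end{gather*}
and we use the same notation for laws. Note that $Q_X(t)>y$ if and only if $t<S_X(y)$, and that $X=Q_X(V)$ for some uniform variable $V$ on $\Omega$. When $X$ is fixed, $S,Q$ refer to its law $\mu$, and $S_n,Q_n$ refer to $\mu_n$. The Wasserstein distance is $d(\nu,\nu')=\int_0^1|Q_\nu-Q_{\nu'}|\,dt$.

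The increasing convex order $X\preceq Y$ means that $\pi_X\le\pi_Y$, or equivalently that $v_t(X)\le v_t(Y)$ for all $t\in(0,1]$. By Strassen's theorem \cite{Strassen}, $\nu\preceq\nu'$ if and only if $\nu'=\nu K$ for a Markov kernel with $\int z\,K(y,dz)\ge y$ for $\nu$-a.e.\ $y$. See \cite{FS} for these facts.

A \emph{Young function} is a nonzero convex function $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(0)=0$. Its \emph{Orlicz heart} is $M^\Psi=\{X:\E[\Psi(\alpha|X|)]<\infty\ \forall\alpha>0\}$. A vector space $\mathscr X$ of random variables is \emph{solid} if $Y\in\mathscr X$ whenever $|Y|\le|X|$ for some $X\in\mathscr X$.

\subsection{Law-Invariant Monotone Convex Functions}

The following is in force throughout.

\begin{assumption}
The function $\varphi:L^1\to(-\infty,\infty]$ is increasing, convex, lower semicontinuous and law-invariant. It is finite on $L^\infty$, it is not constant, and $\varphi(0)=0$.
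\end{assumption}

Up to normalization, this covers every nonconstant finite law-invariant monotone convex function on $L^\infty$ with the Fatou property, through its unique lower semicontinuous extension \cite{FiSv}. For convex risk measures the Fatou property is automatic \cite{JST}. By law invariance, we may also apply $\varphi$ to integrable functions on $(0,1)$.

Convex duality and the Hardy--Littlewood inequality give the standard representation
\[
\varphi(X)=\sup_{Z\in L^\infty_+}\Big(\int_0^1Q_XQ_Z\,dt-\varphi^*(Z)\Big).
\]
Each integral is a positive mixture of the $v_t(X)$. Hence
\begin{equation}\label{eq:icx}
X\preceq Y\ \Longrightarrow\ \varphi(X)\le\varphi(Y).
\end{equation}
Also, $\varphi$ is lower semicontinuous for $d$, and $\varphi(a)\to\infty$ as the constant $a$ tends to $\infty$.

An \emph{ergodic sample} of $X$ is a stationary ergodic sequence with marginal law $\mu$. For a Borel function $h$, the estimator $\varphi_n(h(X))$ is computed from the sample $(h(X_i))_i$.

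\begin{lemma}\label{lem:liminf}
For every ergodic sample of $X\in L^1$, we have $d(\mu_n,\mu)\to0$ and $\liminf_n\varphi_n(X)\ge\varphi(X)$ a.s. If $X$ is bounded above, then $\varphi_n(X)\to\varphi(X)$ a.s.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\mu_n\to\mu$ weakly and the first absolute moments converge, a.s. This gives the first two claims. Let $b=\operatorname{ess\,sup}X<\infty$ and $\eps>0$, and choose $t_0$ with $v_{t_0}(X)\ge b-\eps$. Then $v_t(\mu_n)\le b\le v_t(X)+\eps$ for $t\le t_0$, and $v_t(\mu_n)\le v_t(X)+d(\mu_n,\mu)/t_0$ for $t\ge t_0$. By \eqref{eq:icx}, $\varphi_n(X)\le\varphi(X+\eps)$ eventually. The right side is a finite convex function of $\eps\in\R$, hence continuous.
\end{proof}

Thus only overestimation is at issue.

\begin{definition}
For $X\in L^1$, let
\begin{align*}
\Lambda_w(X)&:=\inf\{c:\ \P(\varphi_n(X)>c)\to0\text{ for an i.i.d.\ sample}\},\\
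\Lambda_s(X)&:=\inf\{c:\ \varphi_n(X)\le c\text{ eventually a.s.\ for an i.i.d.\ sample}\},\\
\Lambda_e(X)&:=\inf\{c:\ \varphi_n(X)\le c\text{ eventually a.s.\ for every ergodic sample}\}.
\end{align*}
For $\bullet\in\{w,s,e\}$, we say that $\varphi$ is \emph{$\bullet$-consistent} at $X$ if $\Lambda_\bullet(X)=\varphi(X)$.
\end{definition}

We have $\varphi\le\Lambda_w\le\Lambda_s\le\Lambda_e$. So $\bullet$-consistency means that $\varphi_n(X)\to\varphi(X)$ \emph{in the sense $\bullet$}: in probability for i.i.d.\ samples ($w$), a.s.\ for i.i.d.\ samples ($s$), or a.s.\ for all ergodic samples ($e$). For i.i.d.\ samples, $\limsup_n\varphi_n(X)=\Lambda_s(X)$ a.s.\ by the Hewitt--Savage law.

The \emph{gauge} $\|X\|_\varphi=\inf\{r>0:\varphi(|X|/r)\le1\}$ is a lattice norm where it is finite, and $\|X\|_\varphi\le r$ if and only if $\varphi(|X|/r)\le1$. Owari's space is
\begin{align*}
M^\varphi_u&=\{X\in L^1:\ \lim_{a\to\infty}\varphi(\alpha|X|\one_{\{|X|>a\}})=0\ \ \forall\alpha>0\}\\
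&=\{X\in L^1:\ \lim_{a\to\infty}\|(|X|-a)^+\|_\varphi=0\}.
\end{align*}
It is a solid space on which $\varphi$ is finite. A \emph{Lebesgue extension} of $\varphi|_{L^\infty}$ is a monotone convex extension to a solid space on which it has the Lebesgue property. In our setting, the main theorem of \cite{Owari} reads as follows. If $\varphi|_{L^\infty}$ has the Lebesgue property, then $(\varphi,M^\varphi_u)$ is a Lebesgue extension, and every other one is a restriction of it. (The function constructed there agrees with $\varphi$ on $L^1_+$ by continuity from below, and then on $M^\varphi_u$ by norm continuity.)

\subsection{Earlier results and general remarks}

For distortion risk measures, $\varphi_n$ is an $L$-statistic. Van Zwet \cite{vZ} proved a strong law for $L$-statistics under integrability conditions alone, and Aaronson et al.\ \cite{Aaronson} treated ergodic data. Mason \cite{Mason} gave necessary and sufficient conditions for certain classes of $L$-statistics; see also Norvai\v sa \cite{Norvaisa}.

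For general risk measures, the bounded case is known \cite{WW}, and sufficient conditions in $L^p$ appear in \cite{Shapiro,Zahle}. The closest results to ours are the following.
\begin{itemize}
\item Kr\"atschmer, Schied and Z\"ahle \cite[Theorem~2.6]{KSZ} proved $e$-consistency on every Orlicz heart on which the risk measure is finite.
\item Delbaen \cite{Delbaen} proved $s$-consistency of coherent risk measures on a full Orlicz space, under a weak compactness condition on the scenario set.
\item Gao and Xanthos \cite[Theorem~2.2]{GX} proved $e$-consistency of every law-invariant functional with the Lebesgue property on an Orlicz space.
\end{itemize}
All three apply the linear law of large numbers to an Orlicz moment. Theorem~\ref{thm:erg} shows that this method is complete for ergodic data, while Example~\ref{ex:three} shows that it misses part of the i.i.d.\ domain. We know of no earlier necessary and sufficient condition for general $\varphi$. Kania \cite{Kania} recently used the values of a coherent risk measure at Bernoulli laws to settle a different question, that of uniform estimability over laws with a common bounded support.

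The function $N_c$ is a relative of Tukey's sensitivity curve and Hampel's influence curve \cite{Hampel}. Section~\ref{sec:iid} builds on the classical idea of bounding the uniform empirical distribution function by straight lines, due to Daniels, Wellner and others; see \cite[Chs.~9, 10]{SW}, which also contains the weighted Glivenko--Cantelli theorem of Lai and Wellner. Section~\ref{sec:erg} combines Rokhlin towers with Baire's theorem in the manner of del Junco and Rosenblatt \cite{dJR}.

\section{Statements of Main Results}

The survival function of the law $\mu_{x,t}$ in \eqref{eq:N} is
\begin{equation}\label{eq:surv}
y\mapsto\big(t+(1-t)S(y)\big)\one_{\{y<x\}},
\end{equation}
which increases with $x$ and $t$. Hence $N_c(x)$ is increasing in $x$ and decreasing in $c$, and for $r\ge1$,
\begin{equation}\label{eq:Nprop}
r<N_c(x)\ \Longrightarrow\ \varphi(\mu_{x,1/r})>c\ \Longrightarrow\ r\le N_c(x).
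\end{equation}
We write $N_c^X$ when the dependence on the law of $X$ matters.

\subsection{Independent Data}

Define
\begin{align*}
c_s(X)&:=\inf\{c:\ \E[N^X_c(X)]<\infty\},\\
c_w(X)&:=\inf\{c:\ \lim_{r\to\infty}r\,\P(N^X_c(X)>r)=0\},
\end{align*}
and let $\alpha_\bullet(X):=\sup\{\alpha>0:c_\bullet(\alpha X)<\infty\}\in[0,\infty]$.

\begin{theorem}\label{thm:iid}
Let $X\in L^1$ and $\bullet\in\{w,s\}$. Then
\[
\Lambda_\bullet(\alpha X)=c_\bullet(\alpha X)\qquad\text{for every }\alpha>0\text{ with }\alpha\ne\alpha_\bullet(X).
\]
In particular, \eqref{eq:strong} holds if $\alpha_s(X)\neq1$, and \eqref{eq:weak} holds if $\alpha_w(X)\ne1$. If $\varphi$ is positively homogeneous, then $\Lambda_\bullet=c_\bullet$ on all of $L^1$, so that \eqref{eq:strong} and \eqref{eq:weak} hold for every $X\in L^1$.
\end{theorem}

The theorem therefore gives the value of $\limsup_n\varphi_n(X)$ also when consistency fails. Without homogeneity, the exceptional multiple cannot be removed (Example~\ref{ex:critical}), and we give no criterion there. Behind the theorem are the following estimates, stated here for nonnegative variables. The general version is Proposition~\ref{prop:events}.

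\begin{theorem}\label{thm:finite}
Let $\lambda\in(1,3]$ and $\delta=(\lambda-1)/2$. There is a random variable $W\ge1$ with an exponential tail, whose law depends only on $\lambda$, with the following property. Let $X\in L^1_+$, $c\in\R$ and $n\ge1$, and let $N=N_c(X)$ be independent of $W$. Then for an i.i.d.\ sample,
\begin{align*}
\P\big(\varphi_n(X/\lambda)>c\big)&\le n\,\P(WN\ge n),\\
\P\big(\varphi_n(\lambda X)>c\big)&\ge\tfrac{\delta^2}8\min\{1,\,n\,\P(\delta N>n)\},\\
\P\big(\sup_{k\ge n}\varphi_k(X/\lambda)>c\big)&\le \E[WN\one_{\{WN\ge n\}}],\\
\P\big(\sup_{k\ge n}\varphi_k(\lambda X)>c\big)&\ge\tfrac{\delta^2}8\min\Big\{1,\sum_{k\ge n}\P(\delta N>k)\Big\}.
\end{align*}
\end{theorem}

Both theorems are proved in Section~\ref{sec:iid}, and the idea is as follows. Apart from its top $K$ observations, a sample has tails at most $\lambda$ times the true ones, and $K$ has an exponential tail uniformly in $n$. Raising these $K$ observations to the sample maximum produces a \emph{single} outlier in a sample of size $n/K$. Conversely, with probability bounded away from zero, the other observations are large enough at all levels at once not to cancel the effect of an outlier.

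\subsection{Stationary Ergodic Data}

By Lemma~\ref{lem:liminf}, only variables that are unbounded above need to be considered. For a Young function $\Psi$ with $\E[\Psi(X^+)]<\infty$, put
\[
c_\Psi(X):=\sup\Big\{\lim_k\varphi(Y_k):\ Y_k\downarrow X\text{ a.s.},\ \E[\Psi(Y_1^+)]<\infty\Big\}.
\]
Thus $c_\Psi(X)=\varphi(X)$ says that $\varphi$ is continuous from above at $X$ within the Orlicz class of $\Psi$. Given lower semicontinuity, this is the Lebesgue property at the point $X$ within that class.

\begin{theorem}\label{thm:erg}
Let $X\in L^1$ be unbounded above. Then
\begin{equation}\label{eq:erg}
\Lambda_e(X)=\min\{c_\Psi(X):\ \Psi\text{ a Young function},\ \E[\Psi(X^+)]<\infty\}.
\end{equation}
Moreover, let $T$ be any invertible ergodic measure preserving transformation of an atomless standard probability space. Among the functions $f$ on that space with the law of $X$, there is an $L^1$-dense $G_\delta$ set for which the sample $X_i=f\circ T^i$ satisfies
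\begin{equation}\label{eq:generic}
\limsup_n\P(\varphi_n(X)>c)=1\qquad\forall c<\Lambda_e(X).
\end{equation}
Consequently, the following are equivalent:
\begin{enumerate}
\item $\varphi_n(X)\to\varphi(X)$ a.s.\ for every ergodic sample;
\item $\varphi_n(X)\to\varphi(X)$ in probability for every ergodic sample;
\item there is a Young function $\Psi$ with $\E[\Psi(X^+)]<\infty$ such that $\varphi(Y_k)\to\varphi(X)$ whenever $Y_k\downarrow X$ and $\E[\Psi(Y_1^+)]<\infty$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:erg}, where $\Psi$ is produced by the Hahn--Banach theorem. Since $T$ may be a Bernoulli shift, the worst case is already attained by functions of an i.i.d.\ sequence.

\subsection{Maximum Consistent Extensions}

Suppose now that $\varphi|_{L^\infty}$ has the Lebesgue property. Then
\[
\Phi(x):=\sup\{1/\P(A):\ \varphi(x\one_A)>1\},\qquad x\ge0,
\]
is finite and increasing (again $\sup\emptyset=0$). Put
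\begin{align*}
M_w&:=M_u^\varphi,\\
M_s&:=\{X\in M^\varphi_u:\ \E[\Phi(\alpha|X|)]<\infty\ \ \forall\alpha>0\},\\
M_e&:=L^\infty\cup\bigcup\{M^\Psi:\ \varphi\text{ is finite on }M^\Psi\}.
\end{align*}

\begin{theorem}\label{thm:max}
Suppose that $\varphi|_{L^\infty}$ has the Lebesgue property, and let $\bullet\in\{w,s,e\}$.
\begin{enumerate}
\item $M_\bullet$ is a solid subspace of $M^\varphi_u$, and $\varphi$ is $\bullet$-consistent at each of its points.
\item If $(\psi,\mathscr X)$ is a Lebesgue extension of $\varphi|_{L^\infty}$ such that $\varphi_n(X)\to\psi(X)$ in the sense $\bullet$ for all $X\in\mathscr X$, then $\mathscr X\subset M_\bullet$ and $\psi=\varphi|_{\mathscr X}$.
\item A variable $X\in L^1$ belongs to $M_\bullet$ if and only if $\|Q_n-Q\|_\varphi\to0$ in the sense $\bullet$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:max}. Part (3) is a Glivenko--Cantelli theorem for quantile functions in rearrangement invariant norms. For $\bullet=w$, it gives a statistical characterization of Owari's space.

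\section{Analysis of One Outlier and Proof of Theorems~\ref{thm:iid} and~\ref{thm:finite}}\label{sec:iid}

In this section $X_i=Q(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$. Then
\[
nS_n(y)=\#\{i\le n:\ U_i<S(y)\}.
\]
We write $U_{n:1}\le\dots\le U_{n:n}$ for the order statistics, and $X_n^*=\max_{i\le n}X_i$.

\subsection{Two Lemmas}

For $\lambda>1$ and $Y\in L^1$, put $e_\lambda(Y):=\int_{1/\lambda}^1Q_Y(s)^-\,ds$. This vanishes if $Y\ge0$, and it tends to $0$ as $\lambda\downarrow1$.

\begin{lemma}\label{lem:dil}
If $Y,Z\in L^1$ and $S_Z\le\lambda S_Y$, then $Z\preceq\lambda(Y+e_\lambda(Y))$.
\end{lemma}

\begin{proof}
We have $Q_Z(t)\le Q_Y(t/\lambda)$. Since $Q_Y$ is decreasing,
\[
v_t(Z)\le\frac\lambda t\int_0^{t/\lambda}Q_Y(s)\,ds
=\lambda v_t(Y)-\lambda\int_{1/\lambda}^1Q_Y(ts)\,ds\le\lambda\big(v_t(Y)+e_\lambda(Y)\big).\qedhere
\]
\end{proof}

Let
\[
K_n:=\max\big(\{1\}\cup\{k\le n:\ U_{n:k}\le k/(\lambda n)\}\big).
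\]
For $i\le n$, let $K_n^i$ be the same quantity computed after replacing $U_i$ by $0$, so that $K_n^i\ge K_n$. For $m\ge i$, the variable
\[
W_{i,m}:=m\sup_{n\ge m}K_n^i/n
\]
is independent of $U_i$.

\begin{lemma}\label{lem:W}
There are $C,\gamma>0$, depending only on $\lambda$, such that $\P(W_{i,m}>w)\le Ce^{-\gamma w}$ for all $w>0$ and $m\ge i$.
\end{lemma}

\begin{proof}
Let $\kappa=\lambda^{1/3}$ and $h=\kappa\log\kappa-\kappa+1>0$. For $p>0$, put $H_n(p)=\#\{j\le n:U_j\le p\}$. The process $\kappa^{H_n(p)}e^{-np(\kappa-1)}$ is a positive supermartingale starting at $1$. The maximal inequality gives
\begin{equation}\label{eq:ville}
\P\big(H_n(p)\ge\kappa np\text{ for some }n\ge m\big)\le e^{-hmp}.
\end{equation}

It is enough to treat $w\ge\kappa/(\kappa-1)$. If $W_{i,m}>w$, then $k:=K_n^i>wn/m\ge w>1$ for some $n\ge m$. Hence $H_n(k/(\lambda n))\ge k-1\ge k/\kappa$. Put $p_l=\kappa^lw/(\lambda m)$, and choose $l\ge1$ with $p_{l-1}<k/(\lambda n)\le p_l$. Then
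\[
H_n(p_l)\ge k/\kappa\ge\lambda np_{l-1}/\kappa=\kappa np_l.
\]
With $\gamma=h/\lambda$, it follows from \eqref{eq:ville} that
\[
\P(W_{i,m}>w)\le\sum_{l\ge1}e^{-\gamma w\kappa^l}\le e^{-\gamma w}\sum_{l\ge1}e^{-\gamma(\kappa^l-1)}.\qedhere
\]
\end{proof}

We take $C\ge e^\gamma$, and let $W\ge1$ have the law $\P(W>w)=\min\{1,Ce^{-\gamma w}\}$. It stochastically dominates every $W_{i,m}$.

\subsection{The Two-Sided Estimate}

Fix $X\in L^1$ and $a\le0$ with $\P(X\ge a)>0$. For $\lambda\in(1,3]$, put $\delta=(\lambda-1)/2$ and $b_\lambda=e_\lambda(X\wedge a)$. For $c\in\R$, consider the events
\begin{align*}
B_n&=\{X_n^*\ge a,\ \varphi_n(X/\lambda-b_\lambda)>c\},\\
C_n&=\{\varphi\big(\lambda(Q_n+e_\lambda(\mu_n))\big)>c\}.
\end{align*}

\begin{proposition}\label{prop:events}
With $N=N_c(X)$ independent of $W$,
\begin{align}
\P(B_n)&\le n\,\P(WN\ge n),\label{eq:up1}\\
\P\Big(\bigcup_{k\ge n}B_k\Big)&\le\E[WN\one_{\{WN\ge n\}}],\label{eq:up2}\\
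\P(C_n)&\ge\tfrac{\delta^2}8\min\{1,\,n\,\P(\delta N>n)\},\label{eq:low1}\\
\P\Big(\bigcup_{k\ge n}C_k\Big)&\ge\tfrac{\delta^2}8\min\Big\{1,\sum_{k\ge n}\P(\delta N>k)\Big\}.\label{eq:low2}
\end{align}
\end{proposition}

If $X\ge0$, we may take $a=0$. Then $b_\lambda=e_\lambda(\mu_n)=0$, and the proposition is Theorem~\ref{thm:finite}.

\begin{proof}
\textbf{Step 1: upper bounds.} If $k=nS_n(y)>K_n$, then $S(y)>U_{n:k}>k/(\lambda n)$. Thus $S_n\le\max\{K_n/n,\lambda S\}$. Also, $S_n$ vanishes on $[X_n^*,\infty)$. By \eqref{eq:surv}, $S_n$ is at most $\lambda$ times the survival function of $\nu_n:=\mu_{X_n^*,K_n/n}$.

If $X_n^*\ge a$, then $\nu_n$ stochastically dominates $X\wedge a$, so $e_\lambda(\nu_n)\le b_\lambda$. Lemma~\ref{lem:dil} and \eqref{eq:icx} then give $\varphi_n(X/\lambda-b_\lambda)\le\varphi(\nu_n)$. By \eqref{eq:Nprop},
\[
B_n\subset\{N_c(X_n^*)K_n\ge n\}\subset\bigcup_{i\le n}\{N_c(X_i)K_n^i\ge n\}.
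\]
Since $K_n^i\le W_{i,n}$ and $W_{i,n}$ is independent of $X_i$, we get \eqref{eq:up1}. The same inclusion, used for each $k\ge n$, shows that
\[
\bigcup_{k\ge n}B_k\subset\bigcup_{i\ge1}\{N_c(X_i)\,W_{i,i\vee n}\ge i\vee n\}.
\]
As $\sum_{i\ge1}\one_{\{z\ge i\vee n\}}\le z\one_{\{z\ge n\}}$ for $z\ge0$, we get \eqref{eq:up2}.

\textbf{Step 2: lower bounds.} For $i\le n$, let $E_{n,i}$ be the event that, for each $j\le n-1$, the $j$-th smallest of the variables $U_l$ with $l\le n$, $l\ne i$, is less than $(1+\delta)j/n$. By Lemma~\ref{lem:ballot} in the Appendix,
\[
\P(E_{n,i})\ge\delta/(1+\delta)\ge\delta/2.
\]
Put $A_{n,i}=\{\delta N_c(X_i)>n\}$ and $D_{n,i}=A_{n,i}\cap E_{n,i}$. By independence, $\P(D_{n,i})\ge\frac\delta2\P(A_{n,i})$.

We claim that $D_{n,i}\subset C_n$. On $D_{n,i}$, let $y<X_i$ and $j=nS_n(y)\ge1$. Exactly $j-1$ of the other uniform variables are less than $S(y)$. Therefore $S(y)\le(1+\delta)j/n$, which is also trivially true when $j=n$. It follows that
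\[
\delta/n+S(y)\le(1+2\delta)S_n(y)=\lambda S_n(y).
\]
So the survival function of $\mu_{X_i,\delta/n}$ is at most $\lambda S_n$. Moreover, $\varphi(\mu_{X_i,\delta/n})>c$ by \eqref{eq:Nprop}. The claim now follows from Lemma~\ref{lem:dil}.

Consider finitely many events $D_{k,i}$ with distinct second indices. The corresponding events $A_{k,i}$ are independent. If their probabilities sum to $\Sigma>0$, the Cauchy--Schwarz inequality gives
\[
\P\Big(\bigcup D_{k,i}\Big)\ge\frac{\big(\sum\P(D_{k,i})\big)^2}{\E\big[(\sum\one_{A_{k,i}})^2\big]}
\ge\frac{\delta^2}4\,\frac{\Sigma^2}{\Sigma+\Sigma^2}\ge\frac{\delta^2}8\min\{1,\Sigma\}.
\]
The family $(D_{n,i})_{i\le n}$ yields \eqref{eq:low1}. The families $(D_{k,k})_{n\le k\le m}$ yield \eqref{eq:low2} as $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}

We first show that, for $\bullet\in\{w,s\}$ and $\lambda\in(1,3]$,
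\begin{equation}\label{eq:sandwich}
\Lambda_\bullet(X/\lambda-b_\lambda)\le c_\bullet(X)\le\Lambda_\bullet\big(\lambda(X+b_\lambda+\lambda-1)\big).
\end{equation}
Since $e_\lambda(\mu_n)\to e_\lambda(X)\le b_\lambda$ a.s., we have almost surely, for all large $n$,
\begin{equation}\label{eq:eventually}
X_n^*\ge a\quad\text{and}\quad e_\lambda(\mu_n)\le b_\lambda+\lambda-1.
\end{equation}

If $c>c_s(X)$, then $\E[WN]<\infty$, and the right side of \eqref{eq:up2} tends to $0$. If $c>c_w(X)$, the function $g(r)=r\P(N\ge r)$ is bounded and vanishes at infinity. Then $n\P(WN\ge n)=\E[Wg(n/W)]\to0$ by dominated convergence. With \eqref{eq:up1} and \eqref{eq:eventually}, this proves the first inequality of \eqref{eq:sandwich}.

If $c<c_s(X)$, the series in \eqref{eq:low2} diverges. Hence $C_n$ occurs infinitely often with probability at least $\delta^2/8$. If $c<c_w(X)$, then $\P(C_n)\not\to0$ by \eqref{eq:low1}. With \eqref{eq:eventually}, this proves the second inequality.

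Now put $F(\alpha,\beta)=\Lambda_\bullet(\alpha X+\beta)\in(-\infty,\infty]$ for $\alpha\ge0$ and $\beta\in\R$. This function is convex, because $(\alpha,\beta)\mapsto\varphi_n(\alpha X+\beta)$ is convex for every realization of the sample. It is finite on the line $\alpha=0$. Let
\[
\alpha^*=\sup\{\alpha:\ F(\alpha,\beta)<\infty\text{ for some }\beta\}.
\]
By convexity, $F$ is finite, hence continuous, on $(0,\alpha^*)\times\R$. It is infinite on $(\alpha^*,\infty)\times\R$.

Apply \eqref{eq:sandwich} to $\alpha X$, with $\alpha>0$. It places $c_\bullet(\alpha X)$ between the values of $F$ at two points that tend to $(\alpha,0)$ as $\lambda\downarrow1$. Thus $c_\bullet(\alpha X)=F(\alpha,0)$ whenever $\alpha\ne\alpha^*$, and in particular $\alpha^*=\alpha_\bullet(X)$. Finally, if $\varphi$ is positively homogeneous, then $F(\alpha,0)=\alpha F(1,0)$ for $\alpha>0$, so $\alpha^*\in\{0,\infty\}$. \qed

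\section{Proof of Theorem~\ref{thm:erg}}\label{sec:erg}

Let $X\in L^1$ be unbounded above, and let $c_e$ be the infimum of the values $c_\Psi(X)$ in \eqref{eq:erg}. This infimum is attained. Indeed, take a minimizing sequence $(\Psi_k)$ and put
\[
\Psi=\sum_{k\ge1}\frac{2^{-k}\Psi_k}{1+\E[\Psi_k(X^+)]}.
\]
Then $\E[\Psi(X^+)]\le1$, so $\Psi$ is finite because $X$ is unbounded above. Also $c_\Psi(X)\le c_{\Psi_k}(X)$ for every $k$.

\begin{lemma}\label{lem:ergup}
We have $\Lambda_e(X)\le c_e$.
\end{lemma}

\begin{proof}
We follow \cite{KSZ,GX}. Let $\Psi$ attain $c_e$. For any ergodic sample, almost every realization satisfies $d(\mu_n,\mu)\to0$ and $\int\Psi(y^+)\,d\mu_n\to\E[\Psi(X^+)]$. Fix such a realization, write $X=Q(V)$, and put $Z_n=Q_n(V)$. Then $Z_n\to X$ in $L^1$, and $\Psi(Z_n^+)\to\Psi(X^+)$ in $L^1$ by Scheff\'e's lemma.

Choose a subsequence $(n_j)$ along which $\varphi(Z_n)$ tends to its upper limit and both $L^1$-errors are summable. Then $Y_k=\sup_{j\ge k}Z_{n_j}$ decreases to $X$, and $\E[\Psi(Y_1^+)]<\infty$. Hence $\limsup_n\varphi(\mu_n)\le\lim_k\varphi(Y_k)\le c_e$.
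\end{proof}

The key to the converse is that $\mu$ is almost a mixture of nearby laws at which $\varphi$ is large.

\begin{lemma}\label{lem:decomp}
Let $c<c_e$ and $\eps>0$. Then $\mu$ is a finite convex combination $\sum_{j=0}^rp_j\rho_j$ of laws such that
\[
p_0<\eps,\qquad \varphi(\rho_j)>c\quad(j\ge1),\qquad \sum_{j=0}^rp_j\,d(\rho_j,\mu)<\eps.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: separation.} Fix $\eta\in(0,1)$, and note that $\pi_\mu>0$ everywhere. Let $\mathcal B$ be the set of integrable laws $\nu$ that are bounded above and satisfy
\[
\varphi(\nu)>c,\qquad d(\nu,\mu)<\eta\min\{1,\pi_\mu(0)\}.
\]
For each Young function $\Psi$ with $\E[\Psi(X^+)]<\infty$,
\begin{equation}\label{eq:exists}
\text{there is }\nu\in\mathcal B\text{ with }\int\Psi(y^+)\,d\nu<\E[\Psi(X^+)]+\eta.
\end{equation}
To see this, use $c<c_\Psi(X)$ to find $Y_k\downarrow X$ with $\varphi(Y_k)>c$ and $\E[\Psi(Y_1^+)]<\infty$. By dominated convergence and lower semicontinuity, $\nu=\law(Y_k\wedge b)$ works if first $k$ and then $b$ is large enough. In particular, $\mathcal B$ is not empty.

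For $\nu\in\mathcal B$, the ratio $h_\nu=\pi_\nu/\pi_\mu$ belongs to $C_0([0,\infty))$. We claim that the convex hull of these ratios meets the open convex set
\[
O=\{h\in C_0([0,\infty)):\ \sup h<1+\eta\}.
\]
Otherwise, there is a nonzero finite signed measure $m$ on $[0,\infty)$ with $\int h\,dm\le\int h_\nu\,dm$ for all $h\in O$ and $\nu\in\mathcal B$. Since $O$ contains all nonpositive functions, $m$ is positive, and we normalize it to a probability. Then $\int h_\nu\,dm\ge1+\eta$ for all $\nu\in\mathcal B$. The Young function
\[
\Psi(x)=\int_{[0,\infty)}\frac{(x-y)^+}{\pi_\mu(y)}\,m(dy)
\]
satisfies $\E[\Psi(X^+)]=1$ and $\int\Psi(x^+)\,d\nu=\int h_\nu\,dm$. This contradicts \eqref{eq:exists}, and the claim follows.

For $y<0$, every $\nu\in\mathcal B$ satisfies $\pi_\nu(y)\le\pi_\mu(y)+d(\nu,\mu)\le(1+\eta)\pi_\mu(y)$. Put $p_0=\eta/(1+\eta)$. Dividing the weights given by the claim by $1+\eta$, we obtain $\nu_1,\dots,\nu_r\in\mathcal B$ and $p_1,\dots,p_r>0$ with
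\begin{equation}\label{eq:dom}
\sum_{j\ge1}p_j=1-p_0,\qquad \sum_{j\ge1}p_j\pi_{\nu_j}\le\pi_\mu\quad\text{on }\R.
\end{equation}

\textbf{Step 2: an exact mixture.} Let $\nu_0$ be the law of $Q$ under the uniform distribution on $(1-p_0,1)$, and put $\sigma=\sum_{j\ge0}p_j\nu_j$. We check that $\sigma\preceq\mu$. Let $q=Q(1-p_0)$. For $y\ge q$ we have $\pi_{\nu_0}(y)=0$, so $\pi_\sigma(y)\le\pi_\mu(y)$ by \eqref{eq:dom}. For $y<q$, the inequality \eqref{eq:dom} at $q$ gives
\[
\sum_{j\ge1}p_j\pi_{\nu_j}(y)\le\pi_\mu(q)+(1-p_0)(q-y)=\int_0^{1-p_0}(Q(t)-y)^+\,dt.
\]
Adding $p_0\pi_{\nu_0}(y)$, we again get $\pi_\sigma(y)\le\pi_\mu(y)$.

Let $K$ be a kernel with $\sigma K=\mu$ as in Strassen's theorem, and put $\rho_j=\nu_jK$. Then $\mu=\sum_jp_j\rho_j$ and $\nu_j\preceq\rho_j$. In particular, $\varphi(\rho_j)>c$ for $j\ge1$.

\textbf{Step 3: the distances.} Let $(Y,Z)$ have the law $\sigma(dy)K(y,dz)$. Then
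\[
\sum_jp_j\,d(\rho_j,\mu)\le\E|Z-Y|+\sum_jp_j\,d(\nu_j,\mu).
\]
As $\eta\downarrow0$,
\[
d(\sigma,\mu)\le\sum_jp_j\,d(\nu_j,\mu)\le\eta+\int_{1-p_0}^1|Q(t)|\,dt+p_0\E|X|\longrightarrow0.
\]
It remains to show that $\E|Z-Y|\to0$. The function $u(x)=\log(1+e^x)$ is strictly convex with $0<u'<1$. Since $\E[Z\mid Y]\ge Y$,
\[
\E\big[u(Z)-u(Y)-u'(Y)(Z-Y)\big]\le\E[u(Z)]-\E[u(Y)]\le d(\sigma,\mu)\longrightarrow0.
\]
The integrand on the left is nonnegative, and it is bounded away from zero on compact sets that do not meet the diagonal. Along any sequence $\eta\to0$, the variables $Y$ and $Z$ are uniformly integrable, because their laws converge to $\mu$ for $d$. Hence $Z-Y\to0$ in probability, and then in mean. So a small enough $\eta$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
We work on the space carrying $T$. Let $\mathcal E$ be the set of functions with law $\mu$, a closed subset of $L^1$. For an integrable $f$, write $\varphi_n(f)$ for the estimator computed from $f\circ T,\dots,f\circ T^n$. It is a finite convex, hence continuous, function of these $n$ values. Therefore
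\[
G_{c,k}=\{f\in\mathcal E:\ \P(\varphi_n(f)>c)>1-1/k\text{ for some }n\ge k\}
\]
is open in $\mathcal E$. We show that it is dense if $c<c_e$.

Fix $f=Q(V)\in\mathcal E$, $c'\in(c,c_e)$ and $0<\eps<1/(2k)$. Apply Lemma~\ref{lem:decomp} to $c'$ and $\eps$, and put $g_j=Q_{\rho_j}(V)$. Then $\|g_j-f\|_1=d(\rho_j,\mu)$. By Lemma~\ref{lem:liminf}, we can fix $n\ge k$ such that
\begin{equation}\label{eq:good}
\P\big(\varphi_n(g_j)>c'\text{ for all }j\ge1\big)>1-\eps.
\end{equation}

Take a Rokhlin tower of height $m$ and measure at least $1-1/m$. Split its levels into consecutive blocks of lengths $p_jm+O(1)$, and add the complement of the tower to the block with index $0$. This gives partitions $(P_j^m)_{j=0}^r$ with
\[
\P(P_j^m)\to p_j,\qquad \P(P_j^m\,\triangle\, T^{-1}P_j^m)\to0\qquad(m\to\infty).
\]
For every $g\in L^1$, we then have
\begin{equation}\label{eq:indep}
\E[g\one_{P_j^m}]\to p_j\E[g].
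\end{equation}
Indeed, replacing $g$ by an ergodic average of fixed length changes the left side by $o(1)$, and long averages are close to $\E[g]$ in $L^1$.

Put $f_m=\sum_jg_j\one_{P_j^m}$. By \eqref{eq:indep},
\[
\|f_m-f\|_1\to\sum_jp_j\,d(\rho_j,\mu)<\eps.
\]
Again by \eqref{eq:indep}, $\E[h(f_m)]\to\int h\,d\mu$ for every continuous $h$ of linear growth, so $d(\law(f_m),\mu)\to0$. Write $f_m=Q_{f_m}(V_m)$ with $V_m$ uniform, and put $\tilde f_m=Q(V_m)$. Then $\tilde f_m\in\mathcal E$ and $\|\tilde f_m-f_m\|_1\to0$. As $n$ is fixed, $\varphi_n(\tilde f_m)-\varphi_n(f_m)\to0$ in probability.

With probability tending to $1-p_0$, the points $T\omega,\dots,T^n\omega$ all lie in one set $P_j^m$ with $j\ge1$. In that case $\varphi_n(f_m)=\varphi_n(g_j)$. By \eqref{eq:good}, for large $m$,
\[
\P(\varphi_n(\tilde f_m)>c)>1-2\eps>1-1/k\quad\text{and}\quad\|\tilde f_m-f\|_1<\eps.
\]
So $G_{c,k}$ is dense.

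By Baire's theorem, the intersection of the sets $G_{c,k}$ over all $k$ and all rational $c<c_e$ is a dense $G_\delta$. Each of its elements satisfies $\limsup_n\P(\varphi_n(f)>c)=1$ for all $c<c_e$. Hence $\Lambda_e(X)\ge c_e$. With Lemma~\ref{lem:ergup}, this proves \eqref{eq:erg} and \eqref{eq:generic}. Finally, (1) implies (2) trivially, (2) implies $\Lambda_e(X)=\varphi(X)$ by \eqref{eq:generic}, and (1) is equivalent to (3) by \eqref{eq:erg}.
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

In this section $\varphi|_{L^\infty}$ has the Lebesgue property. We use the following condition on $X\in L^1$, which mimics the definition of $M^\varphi_u$ with $\Lambda_\bullet$ in place of $\varphi$:
\begin{equation}\label{eq:T}
\text{for every }\alpha>0\text{ there is }a>0\text{ with }\Lambda_\bullet\big(\alpha(|X|-a)^+\big)\le1.
\end{equation}
By convexity and $\varphi(0)=0$, the bound $1$ may be replaced by $1/2$.

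\begin{lemma}\label{lem:T}
Condition \eqref{eq:T} holds if and only if $\|Q_n-Q\|_\varphi\to0$ in the sense $\bullet$. In that case, $X\in M^\varphi_u$ and $\varphi$ is $\bullet$-consistent at $X$.
\end{lemma}

\begin{proof}
When $\bullet=w$, read ``eventually'' as ``with probability tending to one''.

Assume \eqref{eq:T}. Given $\alpha$, choose $a$ for the bound $1/2$. Since $\varphi\le\Lambda_\bullet$, we have $\|(|Q|-a)^+\|_\varphi\le1/\alpha$. As $\alpha$ is arbitrary, $X\in M^\varphi_u$. Also, $\|(|Q_n|-a)^+\|_\varphi\le1/\alpha$ eventually. The truncations of $Q_n$ at $\pm a$ converge in measure to the truncation of $Q$, a.s. By the Lebesgue property on $L^\infty$, they converge in $\|\cdot\|_\varphi$. Thus $\|Q_n-Q\|_\varphi\le3/\alpha$ eventually, which proves the norm convergence.

If $\|Q_n-Q\|_\varphi\le\eta<1$, convexity gives
\[
\varphi_n(X)\le(1-\eta)\,\varphi\big(X/(1-\eta)\big)+\eta.
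\]
The right side tends to $\varphi(X)$ as $\eta\downarrow0$, because $\varphi$ is finite on the multiples of $X$. This proves consistency.

Conversely, assume the norm convergence, and fix $\alpha$. Some realization of some $Q_n$ satisfies $\|Q_n-Q\|_\varphi\le1/(2\alpha)$. If $a$ bounds the modulus of this step function, then $\|(|Q|-a)^+\|_\varphi\le1/(2\alpha)$. By the triangle inequality, $\|(|Q_n|-a)^+\|_\varphi\le1/\alpha$ eventually. That is, $\varphi_n(Z)\le1$ eventually, where $Z=\alpha(|X|-a)^+$.

For $\bullet=e$, we must add that every ergodic sample $(Z_i)$ of $Z$ comes from an ergodic sample of $X$. To obtain one, draw $X_i$ from the conditional law of $X$ given $Z=Z_i$, using an independent i.i.d.\ uniform sequence. The result is ergodic, since the product of an ergodic system and a mixing one is ergodic.
\end{proof}

\begin{lemma}\label{lem:ws}
For $\bullet\in\{w,s\}$, condition \eqref{eq:T} holds if and only if $X\in M_\bullet$.
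\end{lemma}

\begin{proof}
Let $Y\ge0$ and $x\ge0$. The law in \eqref{eq:N} associated with $Y$ is that of $x\one_A+(Y\wedge x)\one_{A^c}$, where $A$ is independent of $Y$ and $\P(A)=t$. This variable lies between $x\one_A$ and $x\one_A+Y$, and $\varphi(x\one_A+Y)\le\frac12\varphi(2x\one_A)+\frac12\varphi(2Y)$. Therefore
\begin{equation}\label{eq:NPhi}
\Phi(x)\le N_1^Y(x),\qquad\text{and}\qquad N_1^Y(x)\le\Phi(2x)\ \text{ if }\varphi(2Y)\le1.
\end{equation}

Next we show that
\begin{equation}\label{eq:feller}
r\,\P(\Phi(Y)>r)\to0\qquad\text{for every nonnegative }Y\in M^\varphi_u.
\end{equation}
Suppose that $\P(\Phi(Y)>r)\ge\eta/r$ for some $\eta\in(0,1)$ and arbitrarily large $r$. The numbers $x_r=\inf\{x\ge0:\Phi(x)>r\}$ tend to infinity, since $\Phi$ is finite. For large $r$ of this kind and $\P(A)=1/r$, we have $\varphi(2x_r\one_A)>1$ and $\P(Y\ge x_r)\ge\eta\P(A)$. Lemma~\ref{lem:dil} then gives $\varphi(2\eta^{-1}Y\one_{\{Y\ge x_r\}})>1$. This contradicts $Y\in M^\varphi_u$.

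Now let $X\in M_\bullet$ and $\alpha>0$. Choose $a$ so that $Z=\alpha(|X|-a)^+$ has $\varphi(4Z)\le1$. By \eqref{eq:NPhi}, $N_1^{2Z}(2Z)\le\Phi(4Z)$. Thus $c_\bullet(2Z)\le1$, by the definition of $M_s$ if $\bullet=s$ and by \eqref{eq:feller} if $\bullet=w$. Apply the first inequality of \eqref{eq:sandwich} to $2Z\ge0$, with $\lambda=2$ and $b_\lambda=0$. It yields $\Lambda_\bullet(Z)\le1$.

Conversely, assume \eqref{eq:T}. Then $X\in M_w$ by Lemma~\ref{lem:T}. If $\bullet=s$, fix $\alpha$ and choose $a$ so that $Z=2\alpha(|X|-a)^+$ has $\Lambda_s(2Z)<1$. The last inequality of Theorem~\ref{thm:finite}, with $\lambda=2$, shows that $\E[N_1^Z(Z)]<\infty$. By \eqref{eq:NPhi}, $\E[\Phi(Z)]<\infty$. Since $\Phi(\alpha|X|)\le\Phi(Z)+\Phi(2\alpha a)$, we obtain $X\in M_s$.
\end{proof}

For the ergodic case, let $\mathcal Y$ be the set of Young functions $\Psi$ such that
\begin{equation}\label{eq:Y}
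Y\ge0,\quad\E[\Psi(Y)]\le1\quad\Longrightarrow\quad\varphi(Y)\le1.
\end{equation}
By lower semicontinuity, it suffices to check \eqref{eq:Y} for simple $Y$.

If $\Psi\in\mathcal Y$, then $M^\Psi\subset M^\varphi_u$ by dominated convergence, so $\varphi$ is finite on $M^\Psi$. Conversely, let $\varphi$ be finite on $M^\Psi$. A finite monotone convex function on a Banach lattice is norm continuous, by the extended Namioka--Klee theorem \cite{BF}. Hence $\Psi(C\,\cdot)\in\mathcal Y$ for some $C>0$. It follows that
\begin{equation}\label{eq:Me}
M_e=L^\infty\cup\bigcup_{\Psi\in\mathcal Y}M^\Psi.
\end{equation}

\begin{lemma}\label{lem:infconv}
For every sequence $(\Psi_k)_{k\ge1}$ in $\mathcal Y$, there is $\Theta\in\mathcal Y$ with $\Theta(y)\le2\Psi_k(2^ky)$ for all $k$ and $y$.
\end{lemma}

\begin{proof}
Put $\Theta(y)=2\inf\sum_k\Psi_k(2^ky_k)$, the infimum being over finitely supported sequences $y_k\ge0$ with sum $y$. This function is convex, vanishes at $0$, and has the required bounds. A simple $Y\ge0$ with $\E[\Theta(Y)]\le1$ can be written as a finite sum $\sum_kY_k$, where $Y_k\ge0$ and $\sum_k\E[\Psi_k(2^kY_k)]\le1$. Then
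\[
\varphi(Y)\le\sum_k2^{-k}\varphi(2^kY_k)\le1.
\]
So $\Theta$ satisfies \eqref{eq:Y}. It is nonzero because $\varphi$ is unbounded on the constants.
\end{proof}

\begin{lemma}\label{lem:e}
For $\bullet=e$, condition \eqref{eq:T} holds if and only if $X\in M_e$.
\end{lemma}

\begin{proof}
Both statements hold for bounded $X$, so let $X$ be unbounded. If $X\in M^\Psi$ with $\Psi\in\mathcal Y$, choose $a$ with $\E[\Psi(\alpha(|X|-a)^+)]<1$. Birkhoff's theorem and \eqref{eq:Y} give \eqref{eq:T}.

Conversely, assume \eqref{eq:T} and fix $k\ge1$. Choose $a$ so that $Z=2\cdot4^k(|X|-a)^+$ has $\Lambda_e(Z)<1$. By Theorem~\ref{thm:erg}, there is a Young function $\Psi$ with $\E[\Psi(Z)]<\infty$ and $c_\Psi(Z)<1$.

We claim that some positive multiple $\Psi_k$ of $y+\Psi(y)$ belongs to $\mathcal Y$. Otherwise, there are $V_j\ge0$ with $\E[V_j+\Psi(V_j)]\le2^{-j}$ and $\varphi(V_j)>1$. The variables $Y_m=Z\vee\sup_{j\ge m}V_j$ then decrease to $Z$, with $\E[\Psi(Y_1)]<\infty$ and $\varphi(Y_m)>1$. This contradicts $c_\Psi(Z)<1$.

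Since $4^k|X|\le Z\vee(2\cdot4^ka)$, we have $\E[\Psi_k(4^k|X|)]<\infty$. The function $\Theta$ of Lemma~\ref{lem:infconv} therefore satisfies $\E[\Theta(2^k|X|)]<\infty$ for every $k$. So $X\in M^\Theta\subset M_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Lemmas~\ref{lem:T}, \ref{lem:ws} and~\ref{lem:e} prove (3), the inclusion $M_\bullet\subset M^\varphi_u$, and the consistency in (1). All three sets are clearly solid. The set $M_s$ is a vector space because $\Phi(x+y)\le\Phi(2x)+\Phi(2y)$. So is $M_e$, because by Lemma~\ref{lem:infconv} any two of the hearts in \eqref{eq:Me} lie in a third. This proves (1).

For (2), Owari's theorem gives $\mathscr X\subset M^\varphi_u$ and $\psi=\varphi|_{\mathscr X}$. If $X\in\mathscr X$, then $\alpha(|X|-a)^+\in\mathscr X$ by solidity. Hence
\[
\Lambda_\bullet\big(\alpha(|X|-a)^+\big)=\varphi\big(\alpha(|X|-a)^+\big)\to0\qquad(a\to\infty).
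\]
So \eqref{eq:T} holds, and $X\in M_\bullet$.
\end{proof}

\section{Convex Risk Measures}\label{sec:risk}

As in \cite{Owari}, we call $\varphi$ a \emph{convex risk function} if $\varphi(X+c)=\varphi(X)+c$ for constants $c$, and we read $X$ as a loss. Then $v_t$ is the expected shortfall at level $t$. All risk functions below satisfy our standing assumption. We shall use the bound
\begin{equation}\label{eq:ES}
v_s(\mu_{x,t})\le\min\{x,\ v_s(X)+xt/s\}\qquad(X\ge0,\ x\ge0),
\end{equation}
which follows from the monotonicity and subadditivity of $v_s$.

\subsection{Losses for Which Every Coherent Risk Function Is Consistent}

\begin{corollary}\label{cor:universal}
Let $X\in L^1_+$ be unbounded. All law-invariant coherent risk functions are $s$-consistent at $X$ if and only if
\begin{equation}\label{eq:universal}
\sum_{n\ge1}\P\big(X>\lambda v_{1/n}(X)\big)<\infty\qquad\forall\lambda>1.
\end{equation}
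\end{corollary}

\begin{proof}
Assume \eqref{eq:universal}, and let $\varphi$ be coherent. We have $\varphi(X)\ge\E[X]>0$, and we may suppose that $\varphi(X)<\infty$. Fix $\lambda>1$, and put $c=\lambda\varphi(X)$ and $\eta=1-1/\lambda$. Let $0\le x\le\lambda v_{1/n}(X)$. We claim that
\[
v_s(\mu_{x,\eta/n})\le\lambda v_s(X)\qquad\text{for all }s\in(0,1].
\]
For $s\le1/n$, this follows from the first bound in \eqref{eq:ES}. For $s\ge1/n$, it follows from the second, since $sv_s(X)$ increases with $s$ and $1+\lambda\eta=\lambda$. Thus $\varphi(\mu_{x,\eta/n})\le c$, and $N_c(x)\le n/\eta$. Now \eqref{eq:universal} gives $\E[N_c(X)]<\infty$, and Theorem~\ref{thm:iid} applies.

For the converse, put $w_t=\E[X]/v_t(X)\in(0,1]$, which tends to $0$ as $t\downarrow0$. The coherent risk function
\begin{equation}\label{eq:test}
\varphi(Y)=\sup_{0<t\le1}\big\{w_tv_t(Y)+(1-w_t)\E[Y]\big\}
\end{equation}
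has $\varphi(X)=2\E[X]$. Fix $\lambda>1$ and $c\in(2\E[X],(1+\lambda)\E[X])$. For large $n$ and all $x>\lambda v_{1/n}(X)$,
\[
\varphi(\mu_{x,1/n})\ge\lambda\E[X]+(1-w_{1/n})\,\E[X\wedge v_{1/n}(X)]>c,
\]
so that $N_c(x)\ge n$. If this $\varphi$ is $s$-consistent at $X$, then $\E[N_c(X)]<\infty$ by Theorem~\ref{thm:iid}, and \eqref{eq:universal} follows.
\end{proof}

Condition \eqref{eq:universal} resembles the criterion for almost sure stability of sample maxima \cite{RT}. It fails for Pareto laws, where the terms of the series are of order $1/n$. It holds for lognormal laws, where they are $O(n^{-1}e^{-\eta\sqrt{\log n}})$ for some $\eta>0$.

\begin{remark}
The function \eqref{eq:test} satisfies $\varphi(X\one_{\{X>a\}})\ge\E[X]$ for every $a$. For lognormal $X$, it is therefore $s$-consistent at a point outside $M^\varphi_u$. So Theorem~\ref{thm:iid} gives consistency in cases that no Lebesgue extension covers.
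\end{remark}

\subsection{The Three Domains Are Different}

\begin{example}[A coherent risk function with $M_e\subsetneq M_s\subsetneq M_w$]\label{ex:three}
Let $X\ge0$ have the tail
\[
S(y)=\frac1{y^2(\log y)^2\log\log y},\qquad y\ge e^2.
\]
Put $y_k=\exp(2^k)$ and $t_k=S(y_k)$ for $k\ge1$, and $t_0=1$. Note that $t_{k+1}\le t_k/4$. Let $g_k$ be the concave function on $[0,1]$ that equals $\sqrt t$ on $\{0,1\}\cup[t_{k+1},t_k]$ and is affine on the remaining intervals. Then
\begin{equation}\label{eq:g}
g_k(t)\le\min\big\{\sqrt{t_k}+t,\ \sqrt t,\ t/\sqrt{t_{k+1}}\big\}.
\end{equation}
Define $\varphi(Y)=\sup_{k\ge0}\int_0^1Q_Y\,dg_k$. For $Y\ge0$, the integrals equal $\int_0^\infty g_k(S_Y(y))\,dy$. This is a coherent risk function with $\varphi(\one_A)=\sqrt{\P(A)}$. Hence it has the Lebesgue property on $L^\infty$, and $\Phi(x)=x^2$ for $x>1$. Thus $M_s=M^\varphi_u\cap L^2$.

\emph{We have $X\in M_s$.} Clearly $X\in L^2$. For $k\ge1$, we use the three bounds of \eqref{eq:g} on $[0,y_k]$, $[y_k,y_{k+1}]$ and $[y_{k+1},\infty)$, respectively. Since $y^2S(y)$ decreases for $y\ge e^2$, this gives
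\[
\int_a^\infty g_k(S)\,dy\le\int_a^\infty S\,dy+y_k\sqrt{t_k}+\int_{y_k}^{y_{k+1}}\sqrt S\,dy+y_{k+1}\sqrt{t_{k+1}}.
\]
The last three terms are $O(k^{-1/2})$. For each fixed $k$, the left side tends to $0$ as $a\to\infty$. Therefore $\varphi((X-a)^+)\to0$, and $X\in M^\varphi_u$.

\emph{We have $X\notin M_e$.} Put $z_k=y_k^{3/2}$. For large $k$, let $Y_k\ge0$ have the survival function $100k\,S(y\vee z_k)$ on $[0,y_{k+1})$, and $0$ beyond. On $[z_k,y_{k+1})$ its values lie in $[t_{k+1},t_k]$. Hence
\[
\varphi(Y_k)\ge10\sqrt k\int_{z_k}^{y_{k+1}}\sqrt S\,dy\ge\frac{10\sqrt k\,\log(4/3)}{\sqrt{(k+1)\log2}}>1.
\]
Every $\Psi\in\mathcal Y$ thus satisfies $\E[\Psi(Y_k)]>1$, which means that
\[
\E\big[\Psi(X\wedge y_{k+1})\one_{\{X>z_k\}}\big]>\frac1{100k}.
\]
On the other hand, $\sum_k\Psi(x\wedge y_{k+1})\one_{\{x>z_k\}}\le3\Psi(x)$ for all $x\ge0$. Indeed, at most one $k$ has $z_k<x<y_{k+1}$, and $\Psi(y_{k+1})\le\Psi(x)y_{k+1}/x$ when $y_{k+1}\le x$. Summing over $k$, we find that $\E[\Psi(X)]=\infty$. By \eqref{eq:Me}, $X\notin M_e$.

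\emph{We have $M_s\ne M_w$.} Take disjoint sets $A_k$ with $\P(A_k)=t_k$ for $k\ge1$, and put $Z_m=\sum_{k\ge m}(kt_k)^{-1/2}\one_{A_k}$. By \eqref{eq:g}, $\sum_{k\ge1}g_j(t_k)/\sqrt{t_k}\le5$ for every $j$. So $\varphi(Z_m)\le5/\sqrt m$ by subadditivity, and $Z_1\in M^\varphi_u$. But $\E[Z_1^2]=\sum_k1/k=\infty$.
\end{example}

\subsection{The Exceptional Multiple}

\begin{example}[A convex risk function with $c_s(X)=\varphi(X)<\Lambda_w(X)=\infty$]\label{ex:critical}
For $k\ge3$, put $m_k=8^k$, $\eta_k=2^{-k}$ and $t_k=2^{-k^3}$. Let
\[
\varphi(Y)=\max\Big\{\E[Y],\ \sup_{k\ge3}\big(v_{t_k}(Y)-m_k\big)\Big\}.
\]
Let $X$ take the values $0$, $m_k$ and $2m_k$, with
\[
\P(X\ge m_k)=(1-\eta_k)t_k,\qquad\P(X\ge2m_k)=\eta_k^2t_k.
\]
Since $t_k$ decreases so quickly, $\E[X\one_{\{X>m_k\}}]\le3m_k\eta_k^2t_k$. The values of $X$ below $m_k$ are at most $m_k/4$. Hence
\[
v_{t_k}(X)\le m_k\big(1-\tfrac34\eta_k+2\eta_k^2\big)\le m_k(1-\eta_k/2),
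\]
and $\varphi(X)=\E[X]$. For $c>\E[X]$ and $x\ge0$, the bound \eqref{eq:ES} gives
\[
N_c(x)\le\frac x{c-\E[X]}+\sum_k\frac{2x\one_{\{x>m_k\}}}{m_k\eta_kt_k}.
\]
At $x=X$, the $k$-th summand has expectation at most $6\eta_k$. So the conditions on the right of \eqref{eq:strong} and \eqref{eq:weak} both hold.

Now take an i.i.d.\ sample of size $n=4^k/t_k$. With probability tending to $1/e$, exactly one observation is at least $2m_k$. Given this, the number of observations equal to $m_k$ is binomial, with mean $4^k-2^k-1$ and variance asymptotic to $4^k$. By the central limit theorem, it exceeds $4^k=nt_k$ with probability bounded away from zero. On that event, $\varphi_n(X)\ge m_k/4^k=2^k$. Thus $\Lambda_w(X)=\Lambda_s(X)=\infty$, and the exception in Theorem~\ref{thm:iid} does occur.
\end{example}

\appendix
\section{Appendix}

We used the following form of the ballot theorem (cf.\ \cite{Takacs}). Its proof is the classical cyclic argument.

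\begin{lemma}\label{lem:ballot}
Let $V_1\le\dots\le V_{n-1}$ be the order statistics of $n-1$ independent uniform variables, and let $\kappa>1$. Then
\[
\P(V_j<\kappa j/n\text{ for all }j\le n-1)\ge1-1/\kappa.
\]
\end{lemma}

\begin{proof}
Put $V_0=0$, $V_n=1$ and $\xi_j=1-n(V_j-V_{j-1})/\kappa$. The variables $\xi_1,\dots,\xi_n$ are exchangeable, are at most $1$, and have sum $\sigma=n(1-1/\kappa)>0$. Extend them periodically, and put $s_k=\xi_1+\dots+\xi_k$ and $l_k=\min_{j\ge k}s_j$ for $k\ge0$.

Call $k$ \emph{good} if $s_j>s_k$ for all $j>k$. If $k$ is good, then $l_{k+1}-l_k\le s_{k+1}-s_k\le1$. Otherwise $l_{k+1}=l_k$. Since $l_n-l_0=\sigma$, at least $\sigma$ of the indices $0,\dots,n-1$ are good. By exchangeability, they all have the same probability of being good. So $0$ is good with probability at least $\sigma/n$, and then $j-nV_j/\kappa=s_j>0$ for all $1\le j\le n-1$.
\end{proof}

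\end{document}
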